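\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newenvironment{pf}[1][Proof]{\par\medskip\noindent{\bf #1: }}{\hfill$\square$\par\medskip}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\W}{\mathcal W}
\newcommand{\Ha}{\mathcal H}
\newcommand{\ind}{\mathbf 1}
\DeclareMathOperator{\Lip}{Lip}

\title{Hardy-Sobolev spaces and interpolation: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Badr and Bernicot on real interpolation between Hardy-Sobolev and Sobolev spaces on a doubling manifold with a Poincar\'e inequality. It rests on one decomposition into Lipschitz atoms, built from McShane's formula and Vitali's lemma. The same decomposition yields their comparison theorem for atomic spaces.
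\end{abstract}

\medskip\noindent{\bf Key-words:} Hardy-Sobolev spaces; Real interpolation; Lipschitz truncation.

\tableofcontents

\bigskip\noindent
This note simplifies the proof that, under the doubling property $(D)$ and a Poincar\'e inequality $(P_q)$, a Hardy-Sobolev space can replace $W^{1,1}$ as an endpoint for real interpolation. The result is due to N.~Badr and F.~Bernicot \cite{BB}. It is the step that leads from Hardy-Sobolev estimates for operators such as $\Delta^{1/2}$ to estimates on $W^{1,p}$.

\bigskip\noindent
We first describe the earlier proofs. The argument of \cite{BB} starts from a Calder\'on-Zygmund lemma for Sobolev functions, in the line of \cite{AC,Ba}, which requires a Whitney covering and a partition of unity. This lemma produces $W^{1,q}$-atoms. To reach Lipschitz atoms, it is applied again inside every ball of every generation, as in \cite{CW}. The induction has seven hypotheses, involves iterated maximal operators, and uses the Keith-Zhong theorem \cite{KZ} on the self-improvement of $(P_q)$. Interpolation is then proved with $W^{1,\infty}$ and extended to $W^{1,s}$ by reiteration.

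The closest later works are the atomic decompositions of Haj{\l}asz-type spaces by Badr and Dafni \cite{BD}, Russ and Turkawi \cite{RT}, and Gallegos, Mourgoglou and Tolsa \cite{GMT}; the last one obtains Lipschitz atoms directly. They too are based on Calder\'on-Zygmund decompositions, taken at all levels as in the classical scheme of \cite{La}. For $H^p(\R^n)$, a proof that uses a reproducing formula instead is given in \cite{DKKP}.

\bigskip\noindent
We prove the two statements below, which contain Theorems 0.1--0.4 of \cite{BB} with their full ranges of exponents. Definitions are given in Sections \ref{sec:prel} and \ref{sec:HS}.

\begin{thm}\label{thm:comp}
Suppose that the complete Riemannian manifold $M$ satisfies $(D)$ and $(P_q)$, with $1<q<\infty$. For all $\beta\in[q,\infty]$ we have, with equivalence of norms,
$$HS^1_{(\beta),ato}=HS^1_{(\infty),ato},\qquad \dot{HS}^1_{(\beta),ato}=\dot{HS}^1_{(\infty),ato}.$$
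\end{thm}

\noindent The main result is the interpolation theorem.

\begin{thm}\label{thm:int}
Under the same assumptions, let $1<r\le\infty$, $q<p<s\le\infty$ and $\frac1p=1-\theta+\frac\theta s$. Then, with equivalence of norms,
$$\big(HS^1_{(r),ato},W^{1,s}\big)_{\theta,p}=W^{1,p},\qquad
\big(\dot{HS}^1_{(r),ato},\dot W^{1,s}\big)_{\theta,p}=\dot W^{1,p}.$$
The first endpoint may be replaced by any Banach space $X$ such that
$$HS^1_{(\infty),ato}\hookrightarrow X\hookrightarrow W^{1,1}
\qquad\big(\text{resp. }\dot{HS}^1_{(\infty),ato}\hookrightarrow X\hookrightarrow\dot W^{1,1}\big),$$
in particular by the classical space $HS^1$ (resp.\ $\dot{HS}^1$).
\end{thm}

\noindent
When $M$ is compact, the non-homogeneous part of Theorem \ref{thm:int} is understood with the convention of \cite{CW} that the constant $1/\mu(M)$ is an atom. It is false otherwise (Remark \ref{rem:compact}). The operator-dependent spaces $HW^1_{ato}$, studied in \cite{BB} by a separate method, are not considered here.

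\bigskip\noindent
The idea is to handle only Lipschitz functions. A Lipschitz function can be cut into pieces supported in balls by taking maxima and minima. These operations preserve the Lipschitz constant however much the balls overlap, so any Vitali covering will do. The pieces have no cancellation. We remove their means with bumps placed on the disjoint Vitali balls, and \emph{carry the sum of the bumps down to the next level} of truncation. Since $q>1$, this carry is small enough to be absorbed there. After finitely many levels we have a decomposition into Lipschitz atoms (Proposition \ref{prop:dec}) which gives both theorems. No bounded overlap, partition of unity, repeated decomposition of atoms, self-improvement of $(P_q)$ or reiteration is needed.

Several ingredients are classical. Lipschitz truncation comes from \cite{AF,Haj} and relies on \cite{Mc}. Lemma \ref{lem:max} is the usual localization step of good-$\lambda$ arguments. The cutting is the Riesz decomposition argument for vector lattices. Telescoping over levels is as in \cite{La}, and correcting a mean by a bump is what the operators $B_Q$ of \cite[Section 2.2]{BB} do. Our contribution is to combine them through the carry.

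\bigskip\noindent
Section \ref{sec:prel} collects the standard tools. Section \ref{sec:HS} contains the decomposition and the proof of Theorem \ref{thm:comp}. Theorem \ref{thm:int} is proved in Section \ref{sec:int}.

\section{Preliminaries}\label{sec:prel}

The manifold $M$ is complete and connected, with distance $d$ and Riemannian measure $\mu$. Balls $Q=Q(x,r)$ are open, $cQ=Q(x,cr)$, and $f_Q$ is the mean of $f$ on $Q$. Functions are real valued, and $\Lip_0$ is the space of Lipschitz functions with compact support. Implicit constants in $\lesssim$ depend only on $q$, on the constants in $(D)$ and $(P_q)$ and, in Section \ref{sec:int}, on $p$ and $s$.

To treat the two cases together, we put
$$\D f=|f|+|\nabla f|\quad\text{(non-homogeneous case)},\qquad \D f=|\nabla f|\quad\text{(homogeneous case)}.$$
Let $\W^p$ be the Banach space of all $f\in W^{1,1}_{loc}$ with $\|\D f\|_p<\infty$, taken modulo constants in the homogeneous case. Thus $\W^p$ is $W^{1,p}$ or $\dot W^{1,p}$, and its elements belong to $W^{1,p}_{loc}$.

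Recall that a locally Lipschitz function is $L$-Lipschitz if and only if $|\nabla f|\le L$ a.e., and that $\nabla f=0$ a.e.\ on $\{f=0\}$. For $m\ge0$ we write
$$[u]_m=\max(-m,\min(u,m)).$$
If $u$ and $m$ are $L$-Lipschitz functions, so is $[u]_m$.

\subsection{The doubling property}

We assume from now on that, for all balls $Q$,
\begin{equation}\tag{$D$}
\mu(2Q)\le C_d\,\mu(Q).
\end{equation}
If $M$ is not compact, then $\mu(M)=\infty$. Otherwise, as $R=d(x,x_0)\to\infty$, we would have $\mu(Q(x_0,R))\le C_d^2\,\mu(Q(x,R/2))\to0$.

Set $\M_qF(x)=\sup_{Q\ni x}\big((|F|^q)_Q\big)^{1/q}$. We use two textbook results (see \cite[Chapters 1 and 2]{He}).
\begin{itemize}
\item \emph{Vitali's lemma.} A family of balls with bounded radii has a countable disjoint subfamily $(Q_j)$ such that the balls $5Q_j$ cover the union of the family.
\item \emph{The maximal theorem.} The operator $\M_q$ is of weak type $(q,q)$ and bounded on $L^p$ for $p>q$. Moreover $|F|\le\M_qF$ a.e.
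\end{itemize}

\begin{lem}\label{lem:max}
Let $F\in L^q$ and, for $\lambda>0$, consider the open set $\Omega_\lambda=\{\M_qF>\lambda\}$.
\begin{itemize}
\item[1.] If a ball $Q$ is not contained in $\Omega_\lambda$, then $\mu(Q\cap\Omega_{A\lambda})\lesssim A^{-q}\mu(Q)$ for all $A\ge1$.
\item[2.] If $F$ vanishes outside $Q(x_0,r)$ and $R=d(x,x_0)\ge2r$, then
$$\M_qF(x)\lesssim\mu(Q(x_0,R))^{-1/q}\|F\|_q.$$
In particular, each $\Omega_\lambda$ is then bounded.
\end{itemize}
\end{lem}

\begin{pf}
1. We may assume $A^q\ge C_d^2$. Let $Q'$ be a ball meeting $Q$. If its radius is at least that of $Q$, then $Q\subset3Q'$, so $(|F|^q)_{Q'}\le C_d^2\lambda^q\le(A\lambda)^q$. Otherwise $Q'\subset3Q$. Hence $Q\cap\Omega_{A\lambda}\subset\{\M_q(F\ind_{3Q})>A\lambda\}$. We conclude by the weak type inequality, since $\int_{3Q}|F|^q\,d\mu\le\lambda^q\mu(3Q)$.

2. A ball $Q'\ni x$ meeting $Q(x_0,r)$ has radius at least $R/4$. Thus $Q(x_0,R)\subset9Q'$, and $(D)$ applies.
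\end{pf}

\subsection{Poincar\'e inequality and Lipschitz truncation}

We also assume, for a fixed $q\in(1,\infty)$, that
\begin{equation}\tag{$P_q$}
\int_Q|f-f_Q|^q\,d\mu\le C r^q\int_Q|\nabla f|^q\,d\mu
\end{equation}
for all $f\in\Lip_0$ and all balls $Q$ of radius $r$. Since balls are relatively compact, this holds for every locally Lipschitz $f$. Given such an $f$, we always write
$$G=\M_q(\D f),\qquad\Omega_\lambda=\{G>\lambda\}.$$
The Poincar\'e inequality enters only through the next well-known lemma (see \cite{AF,Haj,HK}).

\begin{lem}\label{lem:trunc}
Let $f$ be locally Lipschitz.
\begin{itemize}
\item[1.] If $Q$ has radius $r$ and $x\in Q$, then $|f(x)-f_Q|\lesssim rG(x)$.
\item[2.] If $\Omega_\lambda\ne M$, there is a Lipschitz function $h$ with $h=f$ outside $\Omega_\lambda$ and $\|\D h\|_\infty\le C_0\lambda$. Here $C_0\ge1$ is independent of $f$ and $\lambda$.
\end{itemize}
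\end{lem}

\begin{pf}
1. Let $Q_i=Q(x,2^{1-i}r)$ for $i\geq 0$. Then $Q\subset Q_0\subset3Q$ and $f_{Q_i}\to f(x)$. By $(D)$ and $(P_q)$,
$$|f(x)-f_Q|\le|f_Q-f_{Q_0}|+\sum_{i\ge0}|f_{Q_{i+1}}-f_{Q_i}|
\lesssim\sum_{i\ge0}\big(|f-f_{Q_i}|\big)_{Q_i}\lesssim rG(x).$$

2. Item 1, applied to $x$ and $y$ in the ball $Q(x,2d(x,y))$, shows that $f$ is $C\lambda$-Lipschitz on $M\setminus\Omega_\lambda$. McShane's formula
$$h(x)=\inf_{y\notin\Omega_\lambda}\big(f(y)+C\lambda\,d(x,y)\big)$$
gives a $C\lambda$-Lipschitz extension. In the non-homogeneous case we replace $h$ by $[h]_\lambda$. This changes nothing outside $\Omega_\lambda$, because $|f|\le G$ everywhere by continuity of $f$.
\end{pf}

\subsection{The $K$-method}

For a compatible couple of Banach spaces, let
$$K(f,t,X_0,X_1)=\inf_{f=f_0+f_1}\big(\|f_0\|_{X_0}+t\|f_1\|_{X_1}\big).$$
The norm of $f$ in $(X_0,X_1)_{\theta,p}$ is that of $t^{-\theta}K(f,t,X_0,X_1)$ in $L^p((0,\infty),dt/t)$. We need only two facts (\cite[Theorems 3.4.2 and 5.2.1]{BL}): this space is complete, and
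\begin{equation}\label{eq:Lp}
(L^1,L^s)_{\theta,p}=L^p\qquad\text{if }1<p<s\le\infty,\quad\tfrac1p=1-\theta+\tfrac\theta s.
\end{equation}

\section{Atomic Hardy-Sobolev spaces}\label{sec:HS}

\subsection{Definitions}

\begin{df}[\cite{BB}]
Let $1<\beta\le\infty$. A $(1,\beta)$-atom is a function $a\in W^{1,\beta}_{loc}$, supported in a ball $Q$, with
$$\|\D a\|_\beta\le\mu(Q)^{-1/\beta'}\qquad\text{and}\qquad\int a\,d\mu=0.$$
The space $\Ha_\beta$ consists of the sums $\sum_j\alpha_ja_j$, where the $a_j$ are $(1,\beta)$-atoms and $\sum_j|\alpha_j|<\infty$. Its norm is the infimum of $\sum_j|\alpha_j|$ over all representations.
\end{df}

\noindent
Thus $\Ha_\beta$ is $HS^1_{(\beta),ato}$ or $\dot{HS}^1_{(\beta),ato}$, according to the case. Atoms satisfy $\|\D a\|_1\le1$, so the series converge in $\W^1$, and $\Ha_\beta$ is complete as a quotient of an $\ell^1$ space. We write $\Ha=\Ha_\infty$. By H\"older's inequality,
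\begin{equation}\label{eq:incl}
\Ha\hookrightarrow\Ha_\beta\hookrightarrow\Ha_r\hookrightarrow\W^1\qquad(1<r\le\beta\le\infty).
\end{equation}

\begin{rem}\label{rem:classical}
{\rm The classical space $\dot{HS}^1$ is defined by requiring $\nabla f$ to lie in the Coifman-Weiss space $H^1_{CW}$; for $HS^1$ one also requires $f\in H^1_{CW}$. These spaces embed in $\W^1$ because $H^1_{CW}\hookrightarrow L^1$. They contain $\Ha$ continuously because, for a $(1,\infty)$-atom $a$, the gradient $\nabla a$ is a Coifman-Weiss atom, and so is $a$ in the non-homogeneous case. In $\R^n$ the cancellation of $\nabla a$ is $\int\partial_ia=0$. On a general manifold, \cite{BB} does not spell out a cancellation condition for vector fields. In accordance with the inclusion stated there, we understand it to be one that gradients of compactly supported functions satisfy. Nothing else about these spaces is used.}
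\end{rem}

\subsection{Decomposition into Lipschitz atoms}

A Lipschitz function which lives on a sparse subset of an open set is a sum of atoms, up to a small error.

\begin{lem}\label{lem:cut}
Let $\Omega\ne M$ be a bounded open set and $\varepsilon>0$. Let $u$ be a Lipschitz function vanishing outside $\Omega$, such that
\begin{equation}\label{eq:sparse}
\mu(Q\cap\{u\ne0\})\le\varepsilon\mu(Q)\qquad\text{for every ball }Q\not\subset\Omega.
\end{equation}
Then $u=b+e$, where $b$ and $e$ are Lipschitz functions vanishing outside $\Omega$, and
$$\int b\,d\mu=0,\qquad\|b\|_\Ha\lesssim\mu(\Omega)\|\D u\|_\infty,\qquad\|\D e\|_\infty\lesssim\varepsilon\|\D u\|_\infty.$$
\end{lem}

\begin{pf}
We may assume $\varepsilon\le1$ and $\|\D u\|_\infty=1$, so that $|u(x)|\le d(x,\Omega^c)$. Apply Vitali's lemma to the balls $Q(x,d(x,\Omega^c))$, $x\in\Omega$. We get disjoint balls $Q_j=Q(x_j,r_j)\subset\Omega$, $j\ge1$, with $r_j=d(x_j,\Omega^c)$, such that the $5Q_j$ cover $\Omega$.

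\medskip\noindent\emph{Cutting.} Put $v_0=0$ and
$$\tau_j=\big(11r_j-d(\cdot,x_j)\big)_+,\qquad v_j=[u]_{\max(\tau_1,\dots,\tau_j)},\qquad u_j=v_j-v_{j-1}.$$
Each $v_j$ is $1$-Lipschitz and lies between $0$ and $u$. Hence $u_j$ is $2$-Lipschitz and $|u_j|\le|u|$. Moreover $u_j$ vanishes outside $11Q_j$, since $\tau_j$ does. On $5Q_i$ we have $|u|\le6r_i\le\tau_i$, so $v_j=u$ there for all $j\ge i$. Therefore $u=\sum_ju_j$ pointwise.

\medskip\noindent\emph{Removing the means.} Put
$$\phi_j=\big(1-d(\cdot,x_j)/r_j\big)_+,\qquad c_j=\frac{\int u_j\,d\mu}{\int\phi_j\,d\mu},\qquad e=\sum_jc_j\phi_j.$$
By $(D)$, $\mu(11Q_j)\lesssim\int\phi_j\,d\mu$. As $11Q_j\not\subset\Omega$, condition \eqref{eq:sparse} gives
$$|c_j|\lesssim\varepsilon\sup_{11Q_j}|u|.$$
This supremum is at most $12r_j$, and also at most $1$ in the non-homogeneous case. So $\|\D(c_j\phi_j)\|_\infty\lesssim\varepsilon$. The $Q_j$ being disjoint, the same bound holds for the partial sums of $e$, and hence for their pointwise limit $e$.

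The function $u_j-c_j\phi_j$ has mean zero, is supported in $12Q_j$, and satisfies $\|\D(u_j-c_j\phi_j)\|_\infty\lesssim1$. It is thus a multiple of a $(1,\infty)$-atom, and
$$\sum_j\|u_j-c_j\phi_j\|_\Ha\lesssim\sum_j\mu(Q_j)\le\mu(\Omega).$$
The partial sums of $\sum_j(u_j-c_j\phi_j)$ are uniformly bounded and vanish outside $\Omega$, so they converge to $b=u-e$ in $L^1$. Consequently $\int b\,d\mu=0$, and $b$ is the sum of this series in $\Ha$.
\end{pf}

\noindent We now descend through the levels of $G$, carrying the error $e$ from each level to the next.

\begin{prop}\label{prop:dec}
Let $f\in\Lip_0$ and $\lambda>0$, with $\Omega_\lambda\ne M$. Then $f=b+g$, where $b$ and $g$ are Lipschitz, $b$ has mean zero and vanishes outside $\Omega_\lambda$, and
\begin{equation}\label{eq:dec}
\|b\|_\Ha\lesssim\int_{\Omega_\lambda}G\,d\mu,\qquad\D g\lesssim\min(G,\lambda)\quad\text{a.e.}
\end{equation}
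\end{prop}

\begin{pf}
Let $A\ge2$ be a constant fixed below, $L=2C_0A$ and $\lambda_k=A^k\lambda$. For $k\ge0$ the sets $\Omega_{\lambda_k}$ differ from $M$ and are bounded, by Lemma \ref{lem:max}. Choose $n\geq1$ with $\lambda_n\ge\|\D f\|_\infty$. Starting from $g_n=f$, we construct Lipschitz functions $g_n,\dots,g_0$ such that
\begin{equation}\label{eq:ind}
g_k=f\text{ outside }\Omega_{\lambda_k},\qquad\|\D g_k\|_\infty\le L\lambda_k.
\end{equation}

Suppose that $g_{k+1}$ is given. Let $h$ be the truncation of $f$ at level $\lambda_{k+1}$ from Lemma \ref{lem:trunc}. Then $u=g_{k+1}-h$ vanishes outside $\Omega_{\lambda_{k+1}}$, and $\|\D u\|_\infty\le2LA\lambda_k$. By item 1 of Lemma \ref{lem:max}, we can apply Lemma \ref{lem:cut} to $u$ in the larger set $\Omega=\Omega_{\lambda_k}$, with $\varepsilon=CA^{-q}$. We obtain $u=b_k+e$, with
$$\|b_k\|_\Ha\le C_1LA\,\lambda_k\,\mu(\Omega_{\lambda_k}),\qquad\|\D e\|_\infty\le C_1A^{1-q}L\lambda_k,$$
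where $C_1$ does not depend on $A$. Since $q>1$, we can fix $A$ so that $C_1A^{1-q}\le\frac12$. Then
$$g_k=h+e=g_{k+1}-b_k$$
equals $f$ outside $\Omega_{\lambda_k}$, and $\|\D g_k\|_\infty\le C_0A\lambda_k+\frac12L\lambda_k=L\lambda_k$. This is \eqref{eq:ind}.

Take $g=g_0$ and $b=b_0+\dots+b_{n-1}$. We have $\D g\le L\lambda$ a.e.\ on $M$, and $\D g=\D f\le G$ a.e.\ outside $\Omega_\lambda$, which gives the bound on $g$. The bound on $b$ follows by integrating the geometric sum $\sum_{k\ge0}\lambda_k\ind_{\{G>\lambda_k\}}\le2G\ind_{\Omega_\lambda}$.
\end{pf}

\subsection{Comparison of the atomic spaces}

\begin{pf}[Proof of Theorem \ref{thm:comp}]
We first show that if $f\in\Lip_0$ has mean zero and is supported in a ball $Q$, then
\begin{equation}\label{eq:atom}
\|f\|_\Ha\lesssim\mu(Q)^{1/q'}\|\D f\|_q.
\end{equation}
Assume $f\ne0$ and let $\lambda=C_2\,\mu(Q)^{-1/q}\|\D f\|_q$. If the constant $C_2$ is large enough, the weak type inequality gives $\mu(\Omega_\lambda)<\mu(Q)$, so $\Omega_\lambda\ne M$, and item 2 of Lemma \ref{lem:max} gives $\Omega_\lambda\subset2Q$. Write $f=b+g$ as in Proposition \ref{prop:dec}. The function $g$ has mean zero and vanishes outside $2Q$. It is therefore a multiple of a $(1,\infty)$-atom, with $\|g\|_\Ha\lesssim\lambda\mu(Q)$. By the weak type inequality again,
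$$\|b\|_\Ha\lesssim\int_{\Omega_\lambda}G\,d\mu=\lambda\mu(\Omega_\lambda)+\int_\lambda^\infty\mu(\Omega_t)\,dt\lesssim\lambda^{1-q}\|\D f\|_q^q\lesssim\lambda\mu(Q).$$
This proves \eqref{eq:atom}.

By mollification, a $(1,q)$-atom $a$ supported in $Q$ is a limit in $W^{1,q}$ of functions $f_n\in C_0^\infty(2Q)$. Subtracting $(\int f_n\,d\mu)\phi$, for a fixed $\phi\in C_0^\infty(2Q)$ of integral $1$, we may assume that they have mean zero. By \eqref{eq:atom}, $(f_n)$ is a Cauchy sequence in $\Ha$, and its limit $a$ satisfies $\|a\|_\Ha\lesssim1$. Hence $\Ha_q\hookrightarrow\Ha$, and \eqref{eq:incl} gives the theorem.
\end{pf}

\section{Interpolation with Sobolev spaces}\label{sec:int}

The bounds \eqref{eq:dec} say that $f$ splits as well as the scalar function $G$ does. This reduces the problem to Lebesgue spaces.

\begin{prop}\label{prop:K}
Let $1<s\le\infty$ and $f\in\Lip_0$, with $\int f\,d\mu=0$ if $M$ is compact. Then for all $t>0$,
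$$K(f,t,\Ha,\W^s)\lesssim K(G,t,L^1,L^s).$$
\end{prop}

\begin{pf}
A decomposition $f=b+g$ satisfying \eqref{eq:dec} exists for every $\lambda>0$. Indeed, if $\Omega_\lambda=M$, then $M$ is bounded, so it is compact and is itself a ball. Then $G\ge\mu(M)^{-1/q}\|\D f\|_q$ everywhere, and \eqref{eq:atom} allows us to take $b=f$ and $g=0$.

Assume $f\ne0$. Let $G=G_0+G_1$, with $\kappa=\|G_0\|_1+t\|G_1\|_s<\infty$. At each point, $G\le2|G_0|$ or $G\le2|G_1|$. We decompose $f$ at the level $\lambda=2\kappa t^{-s'}$ and check that $\|b\|_\Ha+t\|\D g\|_s\lesssim\kappa$.

If $s=\infty$, then $2|G_1|\le\lambda$, so $G\le2|G_0|$ a.e.\ on $\Omega_\lambda$. Hence $\|b\|_\Ha\lesssim\kappa$, while $t\|\D g\|_\infty\lesssim t\lambda=2\kappa$.

If $s<\infty$, the function $\Phi=\min(G,\lambda^{1-s}G^s)$ satisfies
$$\int\Phi\,d\mu\le2\|G_0\|_1+\lambda^{1-s}\big(2\|G_1\|_s\big)^s\le4\kappa.$$
Since $G\ind_{\Omega_\lambda}\le\Phi$ and $\min(G,\lambda)^s\le\lambda^{s-1}\Phi$, we get $\|b\|_\Ha\lesssim\kappa$ and $t\|\D g\|_s\lesssim t\lambda^{1/s'}\kappa^{1/s}\lesssim\kappa$.
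\end{pf}

\begin{pf}[Proof of Theorem \ref{thm:int}]
In view of \eqref{eq:incl} and Remark \ref{rem:classical}, it is enough to prove
$$(\W^1,\W^s)_{\theta,p}\hookrightarrow\W^p\hookrightarrow(\Ha,\W^s)_{\theta,p}.$$

If $f=f_0+f_1$, then $0\le\D f\le\D f_0+\D f_1$. So $K(\D f,t,L^1,L^s)\le K(f,t,\W^1,\W^s)$, and the first embedding follows from \eqref{eq:Lp}.

For $f\in\Lip_0$, Proposition \ref{prop:K}, \eqref{eq:Lp} and the maximal theorem give
$$\|f\|_{(\Ha,\W^s)_{\theta,p}}\lesssim\|G\|_p\lesssim\|\D f\|_p.$$
When $M$ is compact, this argument is applied to $f-f_M$. The remaining constant $f_M$ is zero in the homogeneous spaces. In the non-homogeneous case it is a multiple of the constant atom, and its interpolation norm is at most $C|f_M|\,\mu(M)^{1-\theta+\theta/s}\le C\|f\|_p$.

The interpolation space is complete, so it only remains to recall why $\Lip_0$ is dense in $\W^p$. Smooth functions are dense, by the usual Meyers-Serrin mollification. Let $f\in\W^p$ be smooth, $Q_R=Q(x_0,R)$ with $R\ge1$, and
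$$f_R=\big(1-d(\cdot,Q_R)/R\big)_+\,(f-c_R)\in\Lip_0,$$
where $c_R=0$ in the non-homogeneous case and $c_R=f_{2Q_R}$ in the homogeneous case. The product rule, together with item 1 of Lemma \ref{lem:trunc} in the latter case, gives $\D(f-f_R)\lesssim G\,\ind_{M\setminus Q_R}$ a.e. As $G\in L^p$, this tends to $0$ in $L^p$ when $R\to\infty$.
\end{pf}

\begin{rem}\label{rem:compact}
{\rm On a compact manifold, the constant atom cannot be left out in the non-homogeneous case. If $1=b+g$ with $\int b\,d\mu=0$, then $\|g\|_s\ge\mu(M)^{1/s}$. Without that atom we would thus have $K(1,t,\Ha_r,W^{1,s})\ge t\mu(M)^{1/s}$ for all $t>0$, and the function $1\in W^{1,p}$ would not belong to the interpolation space.}
\end{rem}

\end{document}
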